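\documentclass[pre,amsmath,amssymb,onecolumn]{revtex4-2}
\usepackage{braket}
\newcommand{\tr}{{\rm tr}}
\newcommand{\im}{{\rm i}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\bv}{\mathbf{v}}

\begin{document}
\title{Removing the time-step bias from collisional simulations of quantum transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A collisional circuit with a finite time step generally misses the steady state of the master equation that it simulates, so accuracy has to be paid for with depth. We show that this bias can be removed exactly for the maximally driven XXZ chain, at any length, anisotropy and bath coupling. We run a two-ancilla circuit at a fixed step and append a read-out stage whose depth is linear in the length. Conditioned on a heralding signal, this stage maps the fixed point of the circuit exactly to the steady state of the master equation. We prove convergence from every initial state, so for a given chain an error $\epsilon$ costs $O(\log(1/\epsilon))$ collisions. Without heralding, the remaining error is bounded in terms of the spin current. It vanishes identically on a surface in parameter space that contains strong rectifiers. We also give a linear-depth circuit that prepares the same state exactly with no relaxation stage.
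\end{abstract}
\maketitle

\section{Introduction}

A spin chain held between two different baths settles into a steady state that carries a current, and such states are a basic tool in the study of quantum transport \cite{Landi}. On a digital quantum computer the baths can be replaced by ancilla qubits that collide with the ends of the chain and are then reset \cite{Ciccarello}. This has been done for XXZ circuits on a superconducting processor \cite{Mi}.

Erbanni, Xu, Demarie and Poletti \cite{Erbanni} asked how deep such a circuit must be to reproduce the steady state of the Gorini-Kossakowski-Sudarshan-Lindblad (GKSL) master equation \cite{GKSL} of the XXZ chain. Their numerical study found a trade-off. A long time step $\tau$ reaches a stationary regime in few collisions but gives biased currents and magnetizations, while a short step needs many collisions. For a bias of order $\tau^p$, an error $\epsilon$ requires $\tau\sim\epsilon^{1/p}$, and the depth grows as a power of $1/\epsilon$.

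Later work has lowered this cost. Shringi, Li and Kandemir reduce the number of steps by decreasing $\tau$ during the run \cite{Shringi}. Extrapolation in $\tau$ gives expectation values from circuits of depth polylogarithmic in $1/\epsilon$ \cite{Extrap}. For the state itself, the best general result we know is that of Trivedi, Yu and Malz \cite{Trivedi} (see also \cite{Cleve,Shen}). It simulates $L$ sites for a time $t$ in depth $O(t\,{\rm polylog}(Lt/\epsilon))$, with ${\rm polylog}(Lt/\epsilon)$ ancillae per site. In all these methods the cost per unit of simulated time grows as $\epsilon$ decreases.

A separate line of work concerns exact solutions. Prosen found the GKSL steady state in matrix product form \cite{Prosen11,KPS,Prosen15}. Vanicat, Zadnik and Prosen showed that an integrable brickwork circuit for the isotropic chain, damped at its ends, has a staggered version of this state as a fixed point \cite{Vanicat}. Anisotropic circuits with resets have since been solved as well \cite{Popkov}. These circuit states are related to the GKSL state through the limit $\tau\to0$.

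Here we connect the two states at finite $\tau$. We show that $L$ additional layers of ordinary gates and collisions, together with a classical weight on the ancilla outcomes, convert the fixed point of the circuit exactly into the GKSL steady state. The step therefore no longer depends on the target accuracy. For a given chain the depth is $O(\log(1/\epsilon))$, with two layers per time step and two ancillae in total. The matrix product states and the staggered fixed point that we use come from Refs.~\cite{Prosen11,Prosen15,Vanicat}. A single final correction is also used to raise the order of classical samplers \cite{Vilmart}. The exact conversion and its consequences are, to our knowledge, new. All our results are analytical.

Section~\ref{sec:cm} describes the collisions and the layout of the circuit, and Sec.~\ref{sec:xxz} specifies the chain and the protocol. The results are in Sec.~\ref{sec:results}. We count hardware resources in Sec.~\ref{sec:hw} and conclude in Sec.~\ref{sec:concl}. The longer derivations are given in the appendices.

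\section{Collisional model}\label{sec:cm}

The system has $L\ge2$ qubits. An ancilla prepared in $\ket{\up}$ sits next to site $1$, and one prepared in $\ket{\dn}$ sits next to site $L$. In a collision, the ancilla and its neighbor undergo the partial iSWAP $\exp[-\im\theta(\sigma^x\sigma^x+\sigma^y\sigma^y)/2]$. The system qubit is then rotated about the $z$ axis, and the ancilla is measured and reset. At the left end, the outcomes ``no flip'' and ``flip'' of the ancilla have the Kraus operators
\begin{equation}
M_0=n_1^\up+\kappa\,n_1^\dn,\qquad M_1=\sqrt{1-|\kappa|^2}\;\sigma_1^+ ,
\label{eq:kraus}
\end{equation}
where $n^\up$ and $n^\dn$ project on the two spin states. Here $|\kappa|=\cos\theta$, and the rotation sets the phase of $\kappa$. At the right end the roles of $\up$ and $\dn$ are exchanged.

We arrange the operations in two alternating layers. Layer $A$ has two-qubit gates on the bonds $(1,2),(3,4),\dots$. Layer $B$ has the left collision and gates on the bonds $(2,3),(4,5),\dots$. The right collision belongs to the layer in which site $L$ has no gate. A round is layer $A$ followed by layer $B$. With the ancilla outcomes ignored, it is a channel $\Phi=\Phi_B\Phi_A$.

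\section{The boundary-driven XXZ spin chain}\label{sec:xxz}

We set $\hbar=J=1$ and consider
\begin{align}
H&=\sum_{l=1}^{L-1}\left(\sigma_l^x\sigma_{l+1}^x+\sigma_l^y\sigma_{l+1}^y+\Delta\sigma_l^z\sigma_{l+1}^z\right)+h\left(\sigma_1^z-\sigma_L^z\right),\\
\frac{d\rho}{dt}&=\mathcal L\rho=-\im[H,\rho]+\gamma\,\mathcal D[\sigma_1^+]\rho+\gamma\,\mathcal D[\sigma_L^-]\rho ,
\label{eq:gksl}
\end{align}
with $\mathcal D[O]\rho=O\rho O^\dagger-\frac12\{O^\dagger O,\rho\}$, real $\Delta$ and $h$, and $\gamma>0$. The case $h=0$ is the uniform chain of Ref.~\cite{Erbanni}. We write $\rho_L$ for the unique steady state and $\mathcal J_L=2\gamma\,\tr(n_1^\dn\rho_L)$ for its spin current.

Let $\Delta=\cos\eta$, and define for real $u$
\begin{equation}
c(u)=\cosh(2u\sin\eta),\qquad s(u)=\frac{\sinh(2u\sin\eta)}{\sin\eta}.
\end{equation}
Both functions are real for every real $\Delta$, with $c=1$ and $s=2u$ at $\Delta=\pm1$. We use the integrable XXZ gate $U(u)$ \cite{Vanicat,Ljubotina}. It leaves $\ket{\up\up}$ and $\ket{\dn\dn}$ unchanged, and it acts on $\ket{\up\dn},\ket{\dn\up}$ as
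\begin{equation}
\frac{1}{c(u)-\im\Delta s(u)}\begin{pmatrix}1&-\im s(u)\\-\im s(u)&1\end{pmatrix}.
\label{eq:gate}
\end{equation}
It is unitary because $c^2+\Delta^2s^2=1+s^2$.

The collisions are fixed by the quantities
\begin{equation}
z=h+\frac{\im\gamma}{4},\qquad a(u)=c(u)-\im z\,s(u),\qquad a_\pm=a(\pm\tau/2).
\end{equation}
Expanding the modulus gives
\begin{equation}
|a_\pm|^2=1+\frac w2\pm\frac{\gamma s(\tau)}{4},\qquad w=2K\,s(\tau/2)^2,\qquad K=1-\Delta^2+h^2+\frac{\gamma^2}{16}.
\label{eq:w}
\end{equation}
We call a step $\tau>0$ admissible if $0<|a_-|<1<|a_+|$, that is, if $a_-\neq0$ and $2|w|<\gamma s(\tau)$. Since $w\simeq2K\tau^2$ and $s(\tau)\simeq2\tau$ for small $\tau$, all steps below some threshold are admissible. The threshold depends on neither $L$ nor $\epsilon$.

The protocol has two stages.

\emph{Relaxation.} Starting from any state, apply $m$ rounds with gates $U(\tau)$ and collisions $\kappa=a_-/a_+$.

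\emph{Read-out.} Assign to site $l$ the classical label $u_l=(-1)^{l+1}\tau/2$, and apply $L$ more layers $A,B,A,\dots$. A gate on the bond $(l,l+1)$ is now $U(u_l-u_{l+1})$, and it exchanges the two labels. A collision now has $\kappa=1/a_+$, and it sets the label of its site to zero. Record the number $N$ of ancilla flips during this stage.

A label that starts on an odd site $l$ moves right by one site per layer and meets the right collision in layer $L-l+1$. A label that starts on an even site $l$ meets the left collision in layer $l$. A second collision would take another $L$ layers. The read-out thus contains exactly $L$ collisions and ends with all labels equal to zero. Its gates are $U(\tau)$, $U(\tau/2)$ or the identity, and they do not depend on the outcomes.

\section{Results}\label{sec:results}

Section~\ref{sec:exact} contains the exact conversion, and Sec.~\ref{sec:noherald} treats the case in which no run is discarded. We then consider gate errors in Sec.~\ref{sec:errors}, rectification in Sec.~\ref{sec:rect}, and preparation without relaxation in Sec.~\ref{sec:direct}.

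\subsection{XXZ model}\label{sec:exact}

Let $\mathcal W_N$ be the completely positive map that describes the read-out with exactly $N$ flips. Define $Z_0=1$, $Z_1=2$ and $Z_{n-1}/Z_n=\mathcal J_n/2\gamma$ for $n\ge2$. We show in App.~\ref{app:exact} that these ratios never exceed $1/2$.

\emph{Result 1.} For every $L\ge2$, every $\Delta$, $h$ and $\gamma>0$, and every admissible $\tau$, the following statements hold.

(i) The round $\Phi$ has a unique stationary state $\rho_{\rm c}$. There are constants $C$ and $r<1$, which depend on these parameters, such that $\|\Phi^m(X)\|_1\le Cr^m\|X\|_1$ for all $m$ and all traceless $X$.

(ii) The read-out satisfies
\begin{equation}
\sum_{N=0}^L g^N\,\mathcal W_N(\rho_{\rm c})=\frac{Z_L}{\tilde Z_L}\,\rho_L ,
\label{eq:main}
\end{equation}
where
\begin{equation}
g=\frac{1-|a_-|^2}{|a_+|^2-1}=\frac{\gamma s(\tau)-2w}{\gamma s(\tau)+2w},\qquad
\tilde Z_L=\sum_{k=0}^L\binom Lk w^kZ_{L-k}.
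\label{eq:g}
\end{equation}

Part (ii) is proved in App.~\ref{app:exact} and part (i) in App.~\ref{app:conv}. Equation~(\ref{eq:main}) holds for the full density matrix and involves no expansion in $\tau$. If each run is given the weight $g^N$, the weighted average of any observable tends to its GKSL value as $m$ grows. In particular, the currents on all bonds agree, which they did not at finite step in Ref.~\cite{Erbanni}. The numbers $Z_n$ are not needed to run the protocol.

We can also obtain $\rho_L$ as a physical state. If $K\ge0$, then $g\le1$, and we accept a run with probability $g^N$. For the input $\rho_{\rm c}$ the accepted state is $\rho_L$. The acceptance probability is $P=Z_L/\tilde Z_L\ge(1+w/2)^{-L}$, because $Z_{L-k}\le2^{-k}Z_L$.

If $K<0$, set $\Lambda=1-w/|a_+|^2$, so that $1<\Lambda\le1+|w|$. We replace each read-out collision by two. The first uses an ancilla of the opposite polarization and $\kappa=\Lambda^{-1/2}$, and the run is rejected if this ancilla flips. The second is an ordinary collision with $\kappa=1/(a_+\sqrt\Lambda)$, and both of its outcomes are kept. Since $\Lambda|a_+|^2-1=1-|a_-|^2$, the combined Kraus operators are $M_0/\sqrt\Lambda$ and $\sqrt{g/\Lambda}\,M_1$, with $M_0$ and $M_1$ taken at $\kappa=1/a_+$. The accepted state is again $\rho_L$. The trace of Eq.~(\ref{eq:main}) is now at least one, so $P\ge\Lambda^{-L}$.

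In both cases the accepted branch is a completely positive map that does not increase the trace. For nonzero positive operators $S$ and $T$,
\begin{equation}
\left\|\frac{S}{\tr S}-\frac{T}{\tr T}\right\|_1\le\frac{2\|S-T\|_1}{\tr T}.
\label{eq:norm}
\end{equation}
Together with part (i), this shows that the accepted state $\rho_{\rm out}$ after $m$ rounds obeys
\begin{equation}
\|\rho_{\rm out}-\rho_L\|_1\le\frac{4C}{P}\,r^m,\qquad P\ge e^{-L|w|}.
\label{eq:cost}
\end{equation}
The acceptance probability at finite $m$ is within $2Cr^m$ of $P$. There is no error floor, and $m=\lceil\ln(4C/P\epsilon)/\ln(1/r)\rceil$ rounds give error at most $\epsilon$. Since $w=O(\tau^2)$, a step $\tau\propto L^{-1/2}$ keeps $P$ above a constant for all $L$ and $\epsilon$.

\subsection{XXZ model without discarded runs}\label{sec:noherald}

If the ancilla outcomes are ignored, the read-out maps $\rho_{\rm c}$ to $\bar\rho=\sum_N\mathcal W_N(\rho_{\rm c})$. The error of this state is controlled by the current.

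\emph{Result 2.} Let $j=\max_{L/2<n\le L}\mathcal J_n/2\gamma$. For every admissible $\tau$,
\begin{equation}
\frac12\|\bar\rho-\rho_L\|_1\le Y\equiv\sum_{k=1}^L\binom Lk|w|^k\frac{Z_{L-k}}{Z_L}\le(1+|w|j)^L-1+(2j)^{L/2}\left(1+\frac{|w|}{2}\right)^L .
\label{eq:Y}
\end{equation}

To see this, note that $|\tilde Z_L/Z_L-1|\le Y$. For $g\le1$, Eq.~(\ref{eq:main}) gives $\bar\rho\ge(Z_L/\tilde Z_L)\rho_L$. For $g\ge1$ it gives $\rho_L\ge(\tilde Z_L/Z_L)\bar\rho$. In either case one state is a mixture that contains the other with weight at least $1-Y$, which proves the first inequality. For the second, write $Z_{L-k}/Z_L$ as a product of the ratios $Z_{n-1}/Z_n$. This product is at most $j^k$ for $k\le\lceil L/2\rceil$ and at most $(2j)^{L/2}2^{-k}$ for larger $k$. Summing both bounds over $k$ gives Eq.~(\ref{eq:Y}).

For $h=0$, Prosen found that $\mathcal J_n$ decays as $n^{-2}$ at $\Delta=1$ and exponentially for $\Delta>1$ \cite{Prosen11}. With these asymptotics, the error of the whole many-body state \emph{decreases} with $L$ at a fixed step. It is $O(1/L)$ at $\Delta=1$ and exponentially small for $\Delta>1$. At $\Delta=1$ we also have $P=1/(1+Y)\to1$.

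When the current does not decay, this bound does not improve with $L$. For $K>0$, which includes all $|\Delta|\le1$, the rejected runs can instead be recycled. A rejected flip leaves the end spin in a pure state, and the read-out can continue without that spin. We show in App.~\ref{app:exact} that, for the input $\rho_{\rm c}$, every run then ends in an exact GKSL steady state of known length. It ends in $\rho_{L-k}$ with probability
\begin{equation}
p_k=\binom Lk\frac{w^kZ_{L-k}}{\tilde Z_L},
\label{eq:pk}
\end{equation}
and the mean number of lost spins is at most $Lw/(2+w)$.

\subsection{XXZ model with errors}\label{sec:errors}

Suppose that each layer, including its recorded outcomes, differs from the ideal one by at most $\nu$ in diamond norm. The errors may vary from layer to layer. Each round then adds a traceless deviation of trace norm at most $2\nu$. By Result 1(i), these deviations sum to at most $2C\nu/(1-r)$ at the end of the relaxation. The read-out has at most $2L$ layers and adds at most $2L\nu$. Equation~(\ref{eq:norm}) gives
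\begin{equation}
\|\rho_{\rm out}-\rho_L\|_1\le\frac4P\left[Cr^m+\left(\frac{C}{1-r}+L\right)\nu\right].
\end{equation}
The attainable error is thus linear in $\nu$. For a scheme with a bias of order $\tau^p$, the analogous estimate is of order $\tau^p+\nu/\tau$, whose minimum over $\tau$ is of order $\nu^{p/(p+1)}$.

\subsection{XXZ model plus fields at the ends}\label{sec:rect}

Reversing the bias is equivalent to $h\to-h$, up to a global spin flip. Since $K$ is even in $h$, both biases have $K=0$ on the surface
\begin{equation}
\Delta^2=1+h^2+\gamma^2/16 .
\label{eq:surface}
\end{equation}
There $w=0$ and $g=1$, so $\bar\rho=\rho_L$. The conversion is then exact and deterministic for every $L$, and no outcome needs to be recorded. For $h\ne0$, every step $0<\tau<\pi/(2\sqrt{\Delta^2-1})$ is admissible.

This surface contains strong rectifiers. For three spins, Eq.~(\ref{eq:T}) below gives
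\begin{equation}
\mathcal J_3=\frac{\gamma\,(1+|z|^2)}{1+|z|^2\left(2+|\Delta+z|^2\right)} .
\end{equation}
Along Eq.~(\ref{eq:surface}), the ratio of the currents at $-|h|$ and $+|h|$ grows as $64\Delta^2/(32+\gamma^2)$ for large positive $\Delta$. The large current comes from the resonance at $h\simeq-\Delta$. Such resonances are known for fields that extend over the whole chain \cite{Rect}. That extended profile, which is the one simulated in Ref.~\cite{Erbanni}, is not covered by our results.

\subsection{Preparation without relaxation}\label{sec:direct}

Result 1 does not say how $C$ and $r$ depend on $L$, and boundary-driven chains can relax very slowly \cite{Znidaric}. If the exact solution may be used to compile the circuit, the relaxation can be skipped.

\emph{Result 3.} For all $L\ge2$, $\Delta$, $h$ and $\gamma>0$, there is a randomized circuit on a line of $L$ qubits whose average output is exactly $\rho_L$. It starts from a basis state and has $L(L-1)/2$ gates in $3L-5$ layers. Each gate acts on at most three adjacent qubits. The circuit needs no ancillae or measurements, and it is drawn using $O(L^2)$ classical arithmetic operations.

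Polynomial depth already follows from Ref.~\cite{Prosen11} and the sequential generation of matrix product states \cite{Schon}, which uses an auxiliary register. In App.~\ref{app:direct} we obtain linear depth without that register by adapting the Dicke-state circuit of B\"artschi and Eidenbenz \cite{Dicke}. Unlike the collisional protocol, this circuit has no baths and no attracting state, and its gates must be tuned individually.

\section{Hardware implementation}\label{sec:hw}

Up to a global phase, the gate (\ref{eq:gate}) is
\begin{equation}
U(u)=\exp\left\{-\frac\im2\left[\varphi\,(\sigma^x\sigma^x+\sigma^y\sigma^y)+\chi\,\sigma^z\sigma^z\right]\right\},
\end{equation}
with $\varphi=\arctan s(u)$ and $\chi=\arg[c(u)+\im\Delta s(u)]$. The usual Trotter gate has the same form with $\varphi=2u$ and $\chi=2\Delta u$, so only the angles change. Either gate needs at most three CNOTs \cite{Vatan}.

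A round has $L+1$ two-qubit gates in two layers. Each ancilla is idle in one of the layers and can be reset during it. The whole protocol has $2m+L$ layers, or at most $2m+2L$ with the heralding for $K<0$.

As an example, take $L=4$, $\gamma=1$, $h=0$ and $\tau=0.2$, for which Ref.~\cite{Erbanni} reports visible deviations from the master equation. With the substep $dt=0.01$ used there, each round has $41$ layers of system gates. Equation~(\ref{eq:w}) gives $w\approx0.066$ for $\Delta=0.5$ and $w\approx-0.093$ for $\Delta=1.5$, and the step is admissible in both cases. Our rounds have two layers, and a read-out of at most eight layers removes the bias. By Eq.~(\ref{eq:cost}), $P>0.76$ and $P>0.68$, respectively.

\section{Conclusions}\label{sec:concl}

For the maximally driven XXZ chain, the steady state of the master equation can be obtained from collisions of finite strength with no discretization error. The correction is applied once, so its cost does not grow with the duration of the run. It needs no heralding on the surface (\ref{eq:surface}), and the error of omitting the heralding is small whenever the current decays faster than $1/L$.

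The result has three limits. It concerns the steady state and not the transient. It proves exponential convergence for each $L$ but gives no uniform bound on the rate. Finally, it relies on integrability and on fully polarized baths. The local observables of this model can be computed classically, so we claim no quantum advantage. The protocol instead provides an interacting benchmark in which, after relaxation, any systematic deviation from the master equation is due to the hardware. It would be useful to know whether similar read-outs exist for the tilted baths and XYZ gates of Ref.~\cite{Popkov}.

\appendix

\section{Derivation of the exact read-out}\label{app:exact}

\subsection{Matrix product states with labels}

We use the Lax operator of Refs.~\cite{Prosen11,Prosen15} in the following normalization. Let
\begin{equation}
f(y)=\cos y+z\,\frac{\sin y}{\sin\eta},\qquad f_k(u)=f(k\eta-2\im u\sin\eta),\qquad \beta_k=f_k(0)f_{k+1}(0)-f_{-1}(0).
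\end{equation}
Then $f_0(u)=a(u)$, $f_{\pm1}(0)=\Delta\pm z$, $\beta_{-1}=0$ and $\beta_0=2z$. The $f_k$ and $\beta_k$ have finite limits at $\Delta=\pm1$, and the identities below extend to these points by continuity. On an auxiliary space with basis $\ket k$, $k\ge0$, define
\begin{equation}
\mathbf L(u)=\sum_{k\ge0}\Big\{\ket k\!\bra k\otimes\big[f_k(u)n^\up+f_k(-u)n^\dn\big]+\beta_k\ket k\!\bra{k+1}\otimes\sigma^++\ket{k+1}\!\bra k\otimes\sigma^-\Big\}.
\end{equation}
For real labels $\mathbf u=(u_1,\dots,u_n)$, set
\begin{equation}
\Omega(\mathbf u)=\bra0\mathbf L_1(u_1)\cdots\mathbf L_n(u_n)\ket0,\qquad R(\mathbf u)=\Omega(\mathbf u)\Omega(\mathbf u)^\dagger,\qquad Z(\mathbf u)=\tr R(\mathbf u),
\end{equation}
with $\Omega=1$ for $n=0$. Only the levels $k\le n/2$ contribute, so all sums are finite.

\subsection{Action of a gate}

The gate obeys the standard exchange relation \cite{Prosen15,Vanicat}
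\begin{equation}
U(u-u')\,\mathbf L_1(u)\mathbf L_2(u')=\mathbf L_1(u')\mathbf L_2(u)\,U(u-u').
\label{eq:RLL}
\end{equation}
We check it in our conventions. Put $y=-2\im u\sin\eta$, $y'=-2\im u'\sin\eta$ and $x=y-y'$. With $c$ and $s$ evaluated at $u-u'$, let
\begin{equation}
b=\frac{\sin x}{\sin\eta}=-\im s,\qquad d=\frac{\sin(\eta+x)}{\sin\eta}=c-\im\Delta s .
\end{equation}
Write $\alpha_k=f(k\eta+y)$ and $\delta_k=f(k\eta-y)$, with primes when $y$ is replaced by $y'$. Of the sixteen spin matrix elements of Eq.~(\ref{eq:RLL}), six hold identically. The eight that connect a parallel pair of spins with an antiparallel pair reduce to
\begin{align}
d\,\alpha_k&=\alpha_k'+b\,\alpha_{k+1},& d\,\alpha'_{k+1}&=\alpha_{k+1}+b\,\alpha'_k,\nonumber\\
d\,\delta'_k&=\delta_k+b\,\delta'_{k+1},& d\,\delta_{k+1}&=\delta'_{k+1}+b\,\delta_k .
\end{align}
Each is a case of $\sin(\eta+x)f(v)=\sin\eta\,f(v\mp x)+\sin x\,f(v\pm\eta)$, which holds for $e^{\im v}$ and $e^{-\im v}$ and hence for $f$. The two diagonal elements for $\ket{\up\dn}$ and $\ket{\dn\up}$ both reduce to
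\begin{equation}
b\,(\beta_k-\beta_{k-1})=\alpha_k\delta_k'-\alpha_k'\delta_k .
\end{equation}
Using $f(v+y)=f(v)\cos y+\dot f(v)\sin y$, where $\dot f$ is the derivative, both sides equal $2\sin x\,f(k\eta)\dot f(k\eta)$. This proves Eq.~(\ref{eq:RLL}).

It follows that conjugating $R(\mathbf u)$ by $U(u_l-u_{l+1})$ on the bond $(l,l+1)$ exchanges the labels $u_l$ and $u_{l+1}$. In particular, $Z(\mathbf u)$ is symmetric in the labels.

\subsection{Action of a collision}

The row $\bra0\mathbf L(u)$ contains no $\sigma^-$. In the basis $(\up,\dn)$ of the first site we therefore have
\begin{equation}
\Omega(u,\bv)=\begin{pmatrix}a(u)\,\Omega(\bv)&Q\\0&a(-u)\,\Omega(\bv)\end{pmatrix},
\label{eq:tri}
\end{equation}
where $\bv$ collects the other labels and $Q$ does not depend on $u$. Hence
\begin{equation}
R(u,\bv)=\begin{pmatrix}|a(u)|^2R(\bv)+QQ^\dagger&a(-u)^*\,Q\,\Omega(\bv)^\dagger\\ a(-u)\,\Omega(\bv)Q^\dagger&|a(-u)|^2R(\bv)\end{pmatrix}.
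\label{eq:block}
\end{equation}
For labels in $\{0,\pm\tau/2\}$ the factors $a(\pm u)$ are nonzero. By induction on Eq.~(\ref{eq:tri}), $\Omega$ is then invertible and $R$ is positive definite.

Consider a collision (\ref{eq:kraus}) acting on Eq.~(\ref{eq:block}). The no-flip branch multiplies the lower row by $\kappa$ and the right column by $\kappa^*$. The flip branch places $1-|\kappa|^2$ times the lower right block in the upper left position. Take $u=-\tau/2$, so that $a(u)=a_-$ and $a(-u)=a_+$.

For $\kappa=a_-/a_+$, the sum of the two branches is Eq.~(\ref{eq:block}) with $a_+$ and $a_-$ exchanged. A relaxation collision thus reverses the label, as in Ref.~\cite{Vanicat}:
\begin{equation}
R(-\tau/2,\bv)\longmapsto R(\tau/2,\bv).
\label{eq:reflect}
\end{equation}
For $\kappa=1/a_+$, the two branches are
\begin{align}
M_0R(-\tau/2,\bv)M_0^\dagger&=R(0,\bv)-\left(1-|a_-|^2\right)n^\up\otimes R(\bv),\label{eq:noflip}\\
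M_1R(-\tau/2,\bv)M_1^\dagger&=\left(|a_+|^2-1\right)n^\up\otimes R(\bv).\label{eq:flip}
\end{align}
The part of $R(0,\bv)$ that is missing from the first branch is proportional to the second branch. Giving the second branch the weight $g$ restores it exactly:
\begin{equation}
M_0R(-\tau/2,\bv)M_0^\dagger+g\,M_1R(-\tau/2,\bv)M_1^\dagger=R(0,\bv).
\label{eq:key}
\end{equation}

At the right end, $\mathbf L(u)\ket0$ contains no $\sigma^+$. In the basis $(\dn,\up)$ of the last site, $\Omega(\bv,u)$ has the form (\ref{eq:tri}) with $u\to-u$ and a different $Q$. Equations~(\ref{eq:reflect})--(\ref{eq:key}) therefore hold there with $\up\leftrightarrow\dn$ and $\tau/2\leftrightarrow-\tau/2$ in the labels.

\subsection{The two steady states}

Let $\mathbf u_{\rm c}=(\tau/2,-\tau/2,\tau/2,\dots)$. By Eqs.~(\ref{eq:RLL}) and (\ref{eq:reflect}), layer $A$ of the relaxation maps $R(\mathbf u_{\rm c})$ to $R(-\mathbf u_{\rm c})$, and layer $B$ maps it back. Hence $\rho_{\rm c}=R(\mathbf u_{\rm c})/Z(\mathbf u_{\rm c})$ is a fixed point of $\Phi$.

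We next recover the solution of Refs.~\cite{Prosen11,Prosen15}. Up to terms of order $\tau^2$,
\begin{equation}
U(\tau)=1-\im\tau(\sigma^x\sigma^x+\sigma^y\sigma^y+\Delta\sigma^z\sigma^z-\Delta),\qquad \frac{a_-}{a_+}=1+\left(2\im h-\frac\gamma2\right)\tau .
\end{equation}
Thus $\Phi=1+\tau\mathcal L+O(\tau^2)$. Dividing $(\Phi-1)R(\mathbf u_{\rm c})=0$ by $\tau$ and letting $\tau\to0$ gives $\mathcal LR(\mathbf0)=0$.

A steady state of full rank is unique if only multiples of the identity commute with $H$, the jump operators and their adjoints \cite{Frigerio}. An operator that commutes with $\sigma_1^\pm$ acts trivially on site $1$. If it acts trivially on sites $1,\dots,l$ and commutes with $H$, it commutes with the partial matrix element ${}_l\!\bra\up H\ket\dn_l=2\sigma^-_{l-1}+2\sigma^-_{l+1}$ and with its adjoint (the first term is absent for $l=1$). It then acts trivially on site $l+1$. The condition is therefore met, and $\rho_L=R(\mathbf0)/Z(\mathbf0)$.

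By Eq.~(\ref{eq:block}), $\tr[n_1^\dn R(0,\bv)]=Z(\bv)$ and $Z(0,\bv)\ge2Z(\bv)$. The trace $Z(\mathbf 0)$ for $n$ sites is thus the number $Z_n$ of Sec.~\ref{sec:exact}, and $Z_{n-1}/Z_n\le1/2$. Each matrix element of $\Omega$ comes from a single path of auxiliary levels, so
\begin{equation}
Z_n=\bra0T^n\ket0,\qquad T_{kk}=2|f_k(0)|^2,\quad T_{k,k+1}=|\beta_k|^2,\quad T_{k+1,k}=1,
\label{eq:T}
\end{equation}
with all other entries of $T$ zero. For example, $Z_2=4+4|z|^2$ and $Z_3=8+8|z|^2(2+|\Delta+z|^2)$.

\subsection{Proof of Eqs.~(\ref{eq:main}) and (\ref{eq:pk})}

The map $\sum_Ng^N\mathcal W_N$ is the read-out with the weight $g$ attached to each flip. Apply it to $R(\mathbf u_{\rm c})$. Each gate exchanges two labels. As shown in Sec.~\ref{sec:xxz}, each left collision meets a label $-\tau/2$ and each right collision meets a label $\tau/2$. By Eq.~(\ref{eq:key}), the collision sets that label to zero. The final operator is $R(\mathbf0)=Z_L\rho_L$.

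It remains to find $Z(\mathbf u_{\rm c})$. Adding the traces of Eqs.~(\ref{eq:noflip}) and (\ref{eq:flip}), at either end, gives
\begin{equation}
Z(\pm\tau/2,\bv)=Z(0,\bv)+wZ(\bv),
\label{eq:Zrec}
\end{equation}
where we used the symmetry of $Z$. Applying this to each of the $L$ labels gives $Z(\mathbf u_{\rm c})=\tilde Z_L$. This proves Eq.~(\ref{eq:main}).

For the recycling at $K>0$, we keep the end spin with probability $g$ after each flip and remove it otherwise. The branch in which the spin is kept is $R(0,\bv)$. Since $(1-g)(|a_+|^2-1)=w$, the branch in which it is removed is $wR(\bv)$. Both belong to the same family of states. We can therefore carry any remaining negative label to the left end, or any remaining positive label to the right end, by exchange gates and repeat the step. If a given set of $k$ labels is removed, the final unnormalized state is $w^kZ_{L-k}\rho_{L-k}/\tilde Z_L$, where $\rho_1$ is the maximally mixed qubit and $\rho_0$ is the empty chain. Summing over the sets gives Eq.~(\ref{eq:pk}). Each label is removed with conditional probability $wZ(\bv)/[Z(0,\bv)+wZ(\bv)]\le w/(2+w)$, which gives the bound on the mean loss.

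\section{Convergence of the collisional circuit}\label{app:conv}

We show that an undamped observable must act trivially on the first site, and then on each further site in turn. Arguments of this type are known for locally damped chains \cite{Burgarth,Prosen15}.

The states $\rho_{\rm c}$ and $\rho_{\rm c}'=\Phi_A(\rho_{\rm c})$ are positive definite, and $\Phi_B(\rho_{\rm c}')=\rho_{\rm c}$. Suppose that $\Phi^\dagger(X)=\lambda X$ with $X\neq0$ and $|\lambda|=1$. Set $X'=\Phi_B^\dagger(X)$, so that $\Phi_A^\dagger(X')=\lambda X$. For any channel $\Psi$ with Kraus operators $E_i$, any operator $O$, and $O'=\Psi^\dagger(O)$,
\begin{equation}
\sum_i(OE_i-E_iO')^\dagger(OE_i-E_iO')=\Psi^\dagger(O^\dagger O)-O'^\dagger O' .
\end{equation}
Take the expectation of this identity in $\rho_{\rm c}'$ for $(\Psi,O)=(\Phi_B,X)$, and in $\rho_{\rm c}$ for $(\Psi,O)=(\Phi_A,X')$. The two results are $\pm[\tr(\rho_{\rm c}X^\dagger X)-\tr(\rho_{\rm c}'X'^\dagger X')]$. Both are nonnegative, so both vanish. Since the states have full rank,
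\begin{equation}
XE=EX'\quad\text{for layer }B,\qquad X'E=\lambda EX\quad\text{for layer }A,
\label{eq:inter}
\end{equation}
for every Kraus operator $E$ of the layer. The same relations hold for $X^\dagger$, $X'^\dagger$ and $\lambda^*$.

For two Kraus operators $E,F$ of layer $B$ we obtain $F^\dagger EX'=F^\dagger XE=X'F^\dagger E$. Choose a flip at the left end in $F$ and no flip in $E$. If the layer contains the right collision, choose equal outcomes there and sum over them. Then $X'$ commutes with $M_1^\dagger M_0=\sqrt{1-|\kappa|^2}\,\sigma_1^-$, and in the same way with $\sigma_1^+$. So $X'$ acts trivially on site $1$.

Because $\kappa\ne0$, the Kraus operator with no flips in either layer is an invertible tensor product of gates and single-site operators. By Eq.~(\ref{eq:inter}), conjugation by it maps one of $X,X'$ to the other, up to a phase. In layer $B$ it contains no gate on site $1$, so $X$ also acts trivially on site $1$.

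Suppose that $X$ and $X'$ act trivially on sites $1,\dots,l$, with $l<L$. Let $E$ be the no-flip operator of the layer that contains the gate $U=U(\tau)$ on $(l,l+1)$. Name the two operators $X_1$ and $X_2$ so that $X_2\propto EX_1E^{-1}$. Since $X_2$ commutes with $\sigma_l^z$, the operator $X_1$ commutes with $E^{-1}\sigma_l^zE=U^\dagger\sigma_l^zU$. As $X_1$ acts trivially on site $l$, it also commutes with
\begin{equation}
{}_l\!\bra\up U^\dagger\sigma_l^zU\ket\dn_l=\frac{-2\im s(\tau)}{1+s(\tau)^2}\,\sigma_{l+1}^-
\end{equation}
and with its adjoint. Admissibility implies $s(\tau)>0$, so $X_1$ acts trivially on site $l+1$. It then acts trivially on both qubits of the gate, and so does $X_2$.

By induction, $X$ is a multiple of the identity and $\lambda=1$. The powers of a channel are bounded, so this eigenvalue has no nontrivial Jordan block. It is therefore simple, and all other eigenvalues lie strictly inside the unit circle. On traceless operators $\Phi$ thus has a spectral radius $r_0<1$, and Result 1(i) holds for any $r$ with $r_0<r<1$.

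\section{Preparation in linear depth}\label{app:direct}

Let $\Omega=\Omega(\mathbf0)$. Summing over spin configurations $\mu$,
\begin{equation}
\rho_L=\frac1{Z_L}\sum_\mu\Omega\ket\mu\!\bra\mu\Omega^\dagger .
\end{equation}
It is enough to draw $\mu$ with probability $\|\Omega\ket\mu\|^2/Z_L$ and to prepare the normalized vector $\Omega\ket\mu$. The weight $|\bra\sigma\Omega\ket\mu|^2$ is a product of one factor per site along a path of auxiliary levels. The pair $(\sigma,\mu)$ can therefore be drawn site by site, using the vectors $T^n\ket0$ of Eq.~(\ref{eq:T}) as the total weights of the remaining steps. This takes $O(L^2)$ operations. We keep only $\mu$.

Let $m_l$ and $n_l$ count the up spins of $\mu$ and $\sigma$ on sites $l,\dots,L$. A nonzero amplitude $\bra\sigma\Omega\ket\mu$ requires $n_1=m_1$, and the auxiliary level to the left of site $l$ is $m_l-n_l$. For fixed $\mu$ the amplitude thus has the form $\prod_lv_l(\sigma_l,n_l)$, where $v_l$ is an entry of $\mathbf L(0)$, or zero if a level is negative. Define vectors on sites $l,\dots,L$ by
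\begin{equation}
\ket{\phi_{l,n}}=v_l(\up,n)\ket\up\ket{\phi_{l+1,n-1}}+v_l(\dn,n)\ket\dn\ket{\phi_{l+1,n}},
\end{equation}
starting from $\phi_{L+1,n}=1$ for $n=0$ and zero otherwise. Then $\Omega\ket\mu=\ket{\phi_{1,m_1}}$.

Write each $\ket{\phi_{l,n}}$ as a multiple of a unit vector $\ket{\psi_{l,n}}$. For $n=0$ and $n=L-l+1$ we take the fully polarized states. For $1\le n\le L-l$ we have
\begin{equation}
\ket{\psi_{l,n}}=p_{l,n}\ket\up\ket{\psi_{l+1,n-1}}+q_{l,n}\ket\dn\ket{\psi_{l+1,n}},\qquad|p_{l,n}|^2+|q_{l,n}|^2=1,
\label{eq:psi}
\end{equation}
where we choose $p_{l,n}=1$ if $\phi_{l,n}=0$. All coefficients are found in $O(L^2)$ operations.

Let $G_{l,n}$ be a unitary on qubits $l$ and $l+n$ that fixes parallel spins and maps $\ket{\up\dn}$ to $p_{l,n}\ket{\up\dn}+q_{l,n}\ket{\dn\up}$. For $n\ge2$ it is controlled on qubit $l+n-1$ being up. Stage $l$ applies $G_{l,1},\dots,G_{l,L-l}$ in this order.

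Let $\ket{e_{l,n}}$ be the state of qubits $l,\dots,L$ whose first $n$ spins are up and whose other spins are down. Stage $l$ fixes the two fully polarized states. For $1\le n\le L-l$ it gives
\begin{equation}
\ket{e_{l,n}}\longmapsto p_{l,n}\ket\up\ket{e_{l+1,n-1}}+q_{l,n}\ket\dn\ket{e_{l+1,n}} .
\end{equation}
Indeed, the gates before $G_{l,n}$ see two up spins, and $G_{l,n}$ creates the two terms. The later gates see a down control in the first term and two down spins in the second. Comparing with Eq.~(\ref{eq:psi}), downward induction on $l$ shows that stages $l,\dots,L-1$ map $\ket{e_{l,n}}$ to $\ket{\psi_{l,n}}$. The input $\ket{e_{1,m_1}}$ thus yields the required vector.

To make the circuit local, we include in each $G_{l,n}$ a final swap of qubits $l$ and $l+n$. Qubit $l$ then travels along the line during stage $l$, and $G_{l,n}$ acts within the positions $n-1,n,n+1$. We place it in layer $n+3(l-1)$. Gates in the same layer have values of $n$ that differ by at least three, so they do not overlap. If $G_{l,n}$ and $G_{l',n'}$ overlap and $l'>l$, then $n'\ge n-2$, and the second gate lies in a later layer. The order of all overlapping gates is therefore preserved. The last layer is $3L-5$, and the chain appears on the line in reversed order. This proves Result 3.

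\end{document}
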